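\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathbb{M}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\xb}{\bar x}
\newcommand{\eps}{\varepsilon}

\title{On $n$-smoothness and hypergraph regularity via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
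We give a short proof of the theorem of Chernikov and Westhead that, in a strongly $n$-distal NIP theory, a product of $n$ generically stable measures is $n$-smooth, and of their packing and hypergraph regularity lemmas. Distality enters through one application of compactness; the rest is Ramsey's theorem and a symmetry argument on a finite sample. The proof yields strong $n$-smoothness, answering a question of theirs, and for finitely approximated measures it gives $n$-smoothness and regularity without NIP. A variant shows that $n$-distality suffices for the regularity lemma.
\end{abstract}

\maketitle

\section{Introduction}

Distality, introduced by Simon \cite{SimonDistal}, is a condition on inserting an element into an indiscernible sequence. It has strong consequences for measures: in a distal theory, generically stable Keisler measures are smooth \cite{SimonDistal}, and definable graphs have regularity partitions in which almost all pairs are homogeneous, as shown by Chernikov and Starchenko \cite{CS}. The proof in \cite{CS} rests on the strong honest definitions of \cite{ChSi}, and a shorter proof of the strong Erd\H{o}s--Hajnal property, starting from smoothness, is given in \cite{SimonNote}.

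Walker \cite{Walker} defined two higher arity versions, \emph{$n$-distality} and \emph{strong $n$-distality}. Chernikov and Westhead \cite{CW} proved that in a strongly $n$-distal NIP theory a product of $n$ generically stable measures is \emph{$n$-smooth}, and deduced a packing lemma and a hypergraph regularity lemma. Their proof constructs $n$-smooth extensions by transfinite induction, multiplies conjugates of such an extension along a coheir sequence, and analyzes the resulting indiscernible measure. Independently, Tong \cite{TongThesis, Tong} proved the regularity lemma, with uniformly definable parts and a polynomial bound, by developing higher arity strong honest definitions. His theorem also applies to a single formula having such a definition in an NIP theory, a local setting that we do not consider.

Here we obtain the three results of \cite{CW} just mentioned directly from the definition of strong $n$-distality. By compactness, a finite amount of indiscernibility already forces an inserted element to behave like its neighbors with respect to a given formula. By Ramsey's theorem, all but boundedly many terms of \emph{any} finite sequence are inserted in this way among other terms. By symmetry, a random element is therefore very likely to be inserted among the terms of a random sample. This argument occupies Section \ref{sec: covering}, and everything else is read off from it.

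In Section \ref{sec: prelims} we recall the definitions. We work with finitely approximated (\emph{fam}) measures, which in NIP theories are exactly the generically stable ones. In Section \ref{sec: smooth} we prove the main theorem, which contains \cite[Proposition 3.17]{CW} and answers \cite[Problem 3.18]{CW}:

\begin{theorem*}[Theorem \ref{thm: smooth}]
Let $T$ be strongly $n$-distal, and let $\mu_0(x_0), \ldots, \mu_{n-1}(x_{n-1})$ be fam over a small model $\M$ (for instance, $T$ is NIP and they are generically stable over $\M$). Then $\mu_0 \otimes \ldots \otimes \mu_{n-1}$ is strongly $n$-smooth, and hence $n$-smooth, over $\M$.
\end{theorem*}

\noindent In Section \ref{sec: regularity} we obtain the packing lemma \cite[Proposition 3.25]{CW} (Corollary \ref{cor: packing}) and the regularity lemma \cite[Corollary 3.33]{CW}:

\begin{theorem*}[See Corollary \ref{cor: regularity} for a more precise version]
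Let $T$ be strongly $n$-distal. For every $\varphi(x_0, \ldots, x_n)$ and $\eps > 0$ there is $k$ such that, for any fam measures $\mu_0, \ldots, \mu_n$, each $\prod_{j \neq i} \cU^{x_j}$ can be partitioned into at most $k$ uniformly definable sets so that the resulting cylinder intersection sets that are not $\varphi$-homogeneous have total measure less than $\eps$. If $T$ is NIP, then $k$ is polynomial in $1/\eps$.
\end{theorem*}

\noindent Under NIP, the uniform definability and the polynomial bound are due to Tong \cite{Tong}. Whether NIP can be dropped was asked in \cite[Problem 3.34]{CW}. Finally, in Section \ref{sec: n-distal}, which is not needed for the results above, we adapt the argument to $n$-distal theories. This gives the regularity lemma under the weaker hypothesis, and proves \cite[Conjecture 3.23]{CW} for fam measures, hence for generically stable measures in NIP theories.

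Both combinatorial steps have precedents. Fixing some points of a Ramsey-homogeneous configuration in order to cut out regions for the others is how Pach and Solymosi \cite{PS} prove the positive fraction Erd\H{o}s--Szekeres theorem. The symmetry argument is the one used by Kane, Lovett, Moran and Zhang \cite[Lemma 3.3]{KLMZ} in active learning, and Lemma \ref{lem: cells}(3) below is an analog of their bounded \emph{inference dimension}.

\section{Preliminaries}\label{sec: prelims}

Throughout, $n \geq 1$, $T$ is a complete $\Lcal$-theory, $\cU$ is a monster model and $\M \prec \cU$ is small. We write $\Lcal_x(B)$ for the Boolean algebra of $B$-definable subsets of $\cU^x$, and identify formulas with the sets they define. The tuple $x_{\neq j}$ is obtained from a tuple $(x_i)_i$ by deleting $x_j$.

\subsection{Keisler measures}

A \emph{measure over $B$} is a finitely additive probability measure on $\Lcal_x(B)$. It is \emph{global} if $B = \cU$.

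\begin{defn}
Let $\mu(x)$ be a global measure and $\psi(x;y) \in \Lcal$. An \emph{$\eta$-approximation of $\mu$ for $\psi$} is a finitely supported probability measure $\mu'$ on $\M^x$ with
\[ |\mu(\psi(x,c)) - \mu'(\psi(x,c))| \leq \eta \quad \text{for all } c \in \cU^y. \]
The measure $\mu$ is \emph{fam over $\M$} if such a $\mu'$ exists for all $\psi$ and all $\eta > 0$.
\end{defn}

A finitely supported measure is fam over any model containing its support. NIP will be used only through the following standard results, none of which involves distality.

\begin{fact}\label{fac: NIP}
Assume $T$ is NIP.
\begin{enumerate}
\item A global measure is generically stable over $\M$ (definable over and finitely satisfiable in $\M$) if and only if it is fam over $\M$; see \cite[Theorem 3.2]{HPS} and \cite[Theorem 7.29]{SimonGuide}.
\item \textup{(VC-theorem, \cite[Chapter 6]{SimonGuide})} Such a measure has an $\eta$-approximation for $\psi$ whose support has size bounded in terms of $\psi$ and $\eta$ alone.
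\item \textup{(Sauer--Shelah lemma, \cite[Chapter 6]{SimonGuide})} The Boolean algebra generated by $N$ instances of a fixed formula has polynomially many atoms in $N$.
\end{enumerate}
\end{fact}

If $\mu(x)$ is fam over $\M$ and $\nu(y)$ is any global measure, their product is given by
\[ (\mu \otimes \nu)(\psi(x,y,d)) = \int_{S_y(\M d)} \mu(\psi(x,q,d)) \, d\nu(q). \]
The integrand is a uniform limit of locally constant functions. Indeed, if $\mu'$ is an $\eta$-approximation of $\mu$ for $\psi$, it is within $\eta$ of $q \mapsto \mu'(\psi(x,q,d))$. In particular the integral is within $\eta$ of $\sum_a \mu'(\{a\}) \, \nu(\psi(a,y,d))$. Iterating this gives the following (see also \cite{CG}).

\begin{remark}\label{rem: products}
If $\mu_i'$ is an $\eta$-approximation of $\mu_i(x_i)$ for $\psi(x_0, \ldots, x_{l-1}, y)$ for each $i < l$, all variables other than $x_i$ being treated as parameters, then $\mu'_0 \times \ldots \times \mu'_{l-1}$ is an $l\eta$-approximation of $\mu_0 \otimes \ldots \otimes \mu_{l-1}$ for $\psi$. So a product of measures fam over $\M$ is fam over $\M$, and does not depend on the order or bracketing of the factors.
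\end{remark}

We need one more standard observation.

\begin{lemma}\label{lem: descend}
If $\mu(x)$ is fam over $\M$, then for every $\psi(x;y) \in \Lcal$, $d \in \cU^y$ and $\eta > 0$ there is $d' \in \M^y$ with $\mu(\psi(x,d) \triangle \psi(x,d')) \leq \eta$.
\end{lemma}
\begin{proof}
Take an $\eta$-approximation of $\mu$ for $\psi(x,y) \triangle \psi(x,y')$. Its support is a finite subset of $\M^x$, so as $\M \prec \cU$ there is $d' \in \M^y$ such that $\psi(x,d)$ and $\psi(x,d')$ agree on it.
\end{proof}

\subsection{Higher arity distality}

We use Walker's notions \cite{Walker} as formulated in \cite[Section 2.4]{CW}, and only for sequences indexed by $\Q$.

\begin{defn}\label{def: distal}
\begin{enumerate}
\item $T$ is \emph{strongly $n$-distal} if the following holds for every sequence $(a_t)_{t \in \Q}$ and all tuples $c = (c_1, \ldots, c_n)$. If $(a_t)_{t \neq 0}$ is indiscernible over $c$, and $(a_t)_{t \in \Q}$ is indiscernible over $c_{\neq j}$ for each $1 \leq j \leq n$, then $(a_t)_{t \in \Q}$ is indiscernible over $c$.
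\item $T$ is \emph{$n$-distal} if the following holds for all sequences $(a^0_t)_{t \in \Q}, \ldots, (a^n_t)_{t \in \Q}$. If deleting any one of the terms $a^0_0, \ldots, a^n_0$ leaves mutually indiscernible sequences, then the full sequences are mutually indiscernible.
\end{enumerate}
\end{defn}

\noindent Strong $n$-distality implies $n$-distality \cite{Walker}.

\subsection{Cylinder intersection sets}

Given $P^i \subseteq \prod_{j \neq i} \cU^{x_j}$ for $0 \leq i \leq n$, the \emph{cylinder intersection set} $\bigwedge_i P^i$ consists of the tuples $(a_0, \ldots, a_n)$ with $a_{\neq i} \in P^i$ for all $i$. A set is \emph{$\varphi$-homogeneous} if it is contained in $\varphi$ or disjoint from it. In variables $x_0, \ldots, x_{l-1}$, we let $\Lcal^n(\cU)$ be the Boolean algebra generated by the formulas with parameters that involve at most $n$ of the $x_i$. A global measure is \emph{$n$-determined} if no other global measure agrees with it on $\Lcal^n(\cU)$.

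\section{$N$-smoothness for measures and the regularity lemma}

In this section $T$ is strongly $n$-distal. It is not assumed to be NIP unless we say so.

\subsection{Covering by homogeneous sets}\label{sec: covering}

Fix $\varphi(x_0, \ldots, x_n) \in \Lcal$, and write $z = (x_1, \ldots, x_n)$ and $\xb = (x_0, z)$.

\begin{lemma}\label{lem: cells}
There are $R \in \mathbb{N}$ and $\delta(x_0, z; y) \in \Lcal$, where $y = (y_1, \ldots, y_r)$ consists of copies of $x_0$, such that:
\begin{enumerate}
\item $\delta$ has the form $\bigwedge_{j=0}^n \delta_j(x_{\neq j}; y)$;
\item $\delta(x_0, z; y)$ implies $\varphi(x_0, z) \leftrightarrow \varphi(y_1, z)$;
\item for all $c \in \cU^z$ and $a_1, \ldots, a_R \in \cU^{x_0}$, we have $\models \delta(a_i, c; e)$ for some $i$ and some tuple $e$ with entries among $(a_l : l \neq i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u_t)_{t \in \Q}$ be copies of $x_0$. Let $\Sigma$ be the partial type saying that $(u_t)_{t \neq 0}$ is indiscernible over $z$, and that $(u_t)_{t \in \Q}$ is indiscernible over $z_{\neq j}$ for each $1 \leq j \leq n$. Every formula of $\Sigma$ has the form
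\[ \psi(u_{s_1}, \ldots, u_{s_p}, z) \leftrightarrow \psi(u_{t_1}, \ldots, u_{t_p}, z) \qquad (s_1 < \ldots < s_p, \ \ t_1 < \ldots < t_p), \]
and omits one of $u_0, x_1, \ldots, x_n$. By strong $n$-distality $\Sigma$ implies $\varphi(u_0, z) \leftrightarrow \varphi(u_1, z)$, and by compactness so does a finite $\Sigma_0 \subseteq \Sigma$. Let $S \subseteq \Q$ be a finite set containing $0$, $1$ and all indices occurring in $\Sigma_0$. Rename $u_0$ as $x_0$, and list the other $u_t$ with $t \in S$ as $y_1, \ldots, y_r$, starting with $y_1 = u_1$. Then $\delta := \bigwedge \Sigma_0$ satisfies (1) and (2).

Let $\Delta$ be the finite set of formulas $\psi$ used in $\Sigma_0$. By the finite Ramsey theorem there is $R$, depending only on $\Delta$ and $|S|$, such that for any $c$, any sequence of length $R$ has a subsequence of length $|S|$ that is $\Delta$-indiscernible over $c$. Indexed increasingly by $S$, this subsequence satisfies $\Sigma_0$ with $z = c$. This gives (3).
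\end{proof}

For a finite set (or list) $A$ of elements of $\cU^{x_0}$, put
\[
\delta_A(\xb) := \bigvee_{e \in A^r} \delta(\xb; e), \qquad
\varphi_A^-(\xb) := \bigvee_{e \in A^r} \big( \delta(\xb; e) \wedge \varphi(e_1, z) \big), \qquad
\varphi_A^+ := \varphi_A^- \vee \neg \delta_A.
\]
By Lemma \ref{lem: cells}(2), $\varphi_A^-$ is equivalent to $\varphi \wedge \delta_A$. Hence
\begin{equation}\label{eq: sandwich}
\varphi_A^- \subseteq \varphi \subseteq \varphi_A^+ \qquad \text{and} \qquad \varphi_A^+ \setminus \varphi_A^- = \neg \delta_A.
\end{equation}
By Lemma \ref{lem: cells}(1), both $\varphi_A^{\pm}$ are Boolean combinations of formulas over $A$, each of which omits one of $x_0, \ldots, x_n$. It remains to choose $A$ so that $\neg \delta_A$ is small.

\begin{prop}\label{prop: covering}
Let $\mu(x_0)$ be fam over $\M$, let $\eps > 0$ and let $m := \lceil 2R/\eps \rceil$.
\begin{enumerate}
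\item There is a finite $A \subseteq \M^{x_0}$ with $\mu(\neg \delta_A(x_0, c)) < \eps$ for all $c \in \cU^z$. If $T$ is NIP, then $|A|$ can be bounded in terms of $\varphi$ and $\eps$ alone.
\item For every global measure $\nu(z)$ there is $w \in (\M^{x_0})^m$ with $(\mu \otimes \nu)(\neg \delta_w) < \eps$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mu'$ be an $\frac{\eps}{2}$-approximation of $\mu$ for the formula $\neg \delta_w(x_0, z)$, where $w = (w_1, \ldots, w_m)$ and $z$ are the parameter variables. Fix $c \in \cU^z$ and draw $a_0, \ldots, a_m$ independently from $\mu'$. Call an index $i$ \emph{bad} if $\models \neg \delta_{(a_l : l \neq i)}(a_i, c)$. There are always fewer than $R$ bad indices, since Lemma \ref{lem: cells}(3) applied to $R$ of them would show that one is not bad. By symmetry all indices are equally likely to be bad, so $0$ is bad with probability less than $R/(m+1) < \eps/2$. That probability is $\E_w \, \mu'(\neg \delta_w(x_0, c))$, where $w$ is drawn from $(\mu')^m$. By the choice of $\mu'$,
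\begin{equation}\label{eq: average}
\E_w \, \mu(\neg \delta_w(x_0, c)) < \eps \quad \text{for every } c \in \cU^z.
\end{equation}
For (1), let $A$ be the support of $\mu'$, so that $\neg \delta_A \subseteq \neg \delta_w$ for every $w$ in this average. The bound on $|A|$ is Fact \ref{fac: NIP}(2). For (2), integrate the finite average \eqref{eq: average} with respect to $\nu$, and take a $w$ that does at least as well as the average.
\end{proof}

\subsection{$N$-smooth measures}\label{sec: smooth}

Let $x = (x_0, \ldots, x_{n-1})$.

\begin{defn}\label{def: smooth}\cite[Definition 3.11, Remark 3.12]{CW}
Let $\mu(x)$ be a global measure. For $\M \subseteq B \subseteq \cU$, consider the following condition: $\mu|_B$ is the only measure over $B$ that agrees with $\mu$ on $\Lcal_x(\M)$ and on each $\Lcal_{x_{\neq j}}(B)$, $j < n$. We call $\mu$ \emph{$n$-smooth over $\M$} if this holds for $B = \cU$, and \emph{strongly $n$-smooth over $\M$} if it holds for all small $B$.
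\end{defn}

\begin{theorem}\label{thm: smooth}
If $\mu_0(x_0), \ldots, \mu_{n-1}(x_{n-1})$ are fam over $\M$, then $\mu := \mu_0 \otimes \ldots \otimes \mu_{n-1}$ is $n$-smooth and strongly $n$-smooth over $\M$. In particular, this holds if $T$ is NIP and the $\mu_i$ are generically stable over $\M$.
\end{theorem}
\begin{proof}
Let $\M \subseteq B \subseteq \cU$, and let $\omega$ be a measure over $B$ that agrees with $\mu$ on $\Lcal_x(\M)$ and on each $\Lcal_{x_{\neq j}}(B)$.

Let $\Bfrak$ consist of those $X \in \Lcal_x(B)$ for which, for every $\eta > 0$, some $Y \in \Lcal_x(\M)$ satisfies both $\mu(X \triangle Y) \leq \eta$ and $\omega(X \triangle Y) \leq \eta$. This is a Boolean algebra containing $\Lcal_x(\M)$, and $\omega = \mu$ on it. It also contains every $\psi(x_{\neq j}, d)$ with $d$ in $B$. Indeed, $\mu$ is fam over $\M$, so Lemma \ref{lem: descend} gives $d'$ in $\M$ with $\mu(\psi(x_{\neq j}, d) \triangle \psi(x_{\neq j}, d')) \leq \eta$. This symmetric difference lies in $\Lcal_{x_{\neq j}}(B)$, so it has the same measure under $\omega$.

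Now let $\varphi(x, x_n) \in \Lcal$, $b \in B^{x_n}$ and $\eps > 0$. Take $A \subseteq \M^{x_0}$ given by Proposition \ref{prop: covering}(1) for $\varphi$ and $\mu_0$. Integrating over $x_1, \ldots, x_{n-1}$ gives
\begin{equation}\label{eq: fiber}
\mu(\neg \delta_A(x, b)) < \eps.
\end{equation}
The formulas from which $\varphi_A^{\pm}$ are built omit either $x_n$ or some $x_j$ with $j < n$. After substituting $b$ for $x_n$ they lie in $\Lcal_x(\M)$ or in $\Lcal_{x_{\neq j}}(B)$, respectively. So $\varphi_A^{\pm}(x,b) \in \Bfrak$. By \eqref{eq: sandwich}, both $\omega(\varphi(x,b))$ and $\mu(\varphi(x,b))$ lie between $\mu(\varphi_A^-(x,b))$ and $\mu(\varphi_A^+(x,b))$, and by \eqref{eq: fiber} these differ by less than $\eps$. Hence $\omega = \mu|_B$. The last assertion follows by Fact \ref{fac: NIP}(1).
\end{proof}

\subsection{Packing lemma, $n$-determinacy and regularity lemma}\label{sec: regularity}

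\begin{cor}\label{cor: packing}
Assume $T$ is NIP. For every $\varphi(x; x_n) \in \Lcal$ and $\eps > 0$ there are $\chi^-(x; v, x_n)$ and $\chi^+(x; v, x_n)$, Boolean combinations of $\Lcal$-formulas in the variables $(x, v)$ and $\Lcal$-formulas in the variables $(x_{\neq j}, v, x_n)$ for $j < n$, with the following property. For all generically stable $\mu_0, \ldots, \mu_{n-1}$ there is $e \in \cU^v$ such that, for every $b \in \cU^{x_n}$,
\[ \chi^-(x; e, b) \subseteq \varphi(x, b) \subseteq \chi^+(x; e, b) \quad \text{and} \quad (\mu_0 \otimes \ldots \otimes \mu_{n-1}) \big( \chi^+(x; e, b) \setminus \chi^-(x; e, b) \big) < \eps. \]
\end{cor}
\begin{proof}
Let $v$ be a list of $N$ copies of $x_0$, where $N$ is the bound in Proposition \ref{prop: covering}(1), and put $\chi^{\pm} := \varphi_v^{\pm}$. Let $e$ list the set $A$ given there for $\mu_0$, with repetitions if necessary. Then apply \eqref{eq: sandwich} and \eqref{eq: fiber}.
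\end{proof}

\noindent This gives \cite[Proposition 3.25]{CW}, with the trivial partition of $\cU^{x_n}$ and with $d_b = (e,b)$ in the notation there.

In the next two statements $\nu$ need not be a product measure. The first removes the additional hypothesis from \cite[Proposition 3.31]{CW}.

\begin{cor}
If $\mu_0(x_0)$ is fam and $\nu(x_1, \ldots, x_n)$ is any global measure, then $\mu_0 \otimes \nu$ is $n$-determined.
\end{cor}
\begin{proof}
Given $\varphi(\xb, d)$, merge the parameter variables into $x_n$ and apply Proposition \ref{prop: covering}(1). By \eqref{eq: sandwich}, $\varphi(\xb, d)$ lies between the sets $\varphi_A^{\pm}(\xb, d) \in \Lcal^n(\cU)$, whose measures differ by less than $\eps$.
\end{proof}

\begin{cor}\label{cor: regularity}
For every $\varphi(x_0, \ldots, x_n) \in \Lcal$ and $0 < \eps \leq 1$ there are $k \in \mathbb{N}$ and $\theta_0, \ldots, \theta_n \in \Lcal$ with the following property. Let $\mu_0(x_0)$ be fam over $\M$ and let $\nu(x_1, \ldots, x_n)$ be any global measure. Then for each $i \leq n$ there is a partition $\mathcal{P}^i$ of $\prod_{j \neq i} \cU^{x_j}$ into at most $k$ instances of $\theta_i$ over $\M$, such that the sets $\bigwedge_i P^i$ \textup{(}$P^i \in \mathcal{P}^i$\textup{)} that are not $\varphi$-homogeneous have total $\mu_0 \otimes \nu$-measure less than $\eps$. If $T$ is NIP, we can take $k \leq C \eps^{-C}$ with $C = C(\varphi)$.
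\end{cor}
\begin{proof}
Take $w = (w_1, \ldots, w_m)$ from Proposition \ref{prop: covering}(2). Let $\mathcal{P}^i$ be the set of atoms of the Boolean algebra generated by the formulas $\delta_i(x_{\neq i}; e)$ for $e \in \{w_1, \ldots, w_m\}^r$ and, if $i = 0$, the formulas $\varphi(w_l, z)$ for $l \leq m$. Each $\bigwedge_i P^i$ is homogeneous for both $\varphi_w^-$ and $\varphi_w^+$. By \eqref{eq: sandwich}, it is therefore $\varphi$-homogeneous or contained in $\neg \delta_w$, which has measure less than $\eps$.

There are at most $m^r + m$ generators, so $k = 2^{m^r + m}$ works. Under NIP, Fact \ref{fac: NIP}(3) gives a bound polynomial in $m = \lceil 2R/\eps \rceil$. Every atom has a point in $\M$, so we can let $\theta_i(x_{\neq i}; w, x'_{\neq i})$ say that $x_{\neq i}$ and $x'_{\neq i}$ satisfy the same generators.
\end{proof}

\begin{remark}
Parameters in $\varphi$ can be merged into $x_n$, multiplying $\nu$ by a point mass. Taking $\eps = 1/2$, we find a uniformly definable $\varphi$-homogeneous cylinder intersection set of measure at least $1/(2k^{n+1})$. This is the $n$-strong Erd\H{o}s--Hajnal property \cite[Corollary 3.37]{CW}.
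\end{remark}

\section{Regularity and $n$-determinacy in $n$-distal theories}\label{sec: n-distal}

For product measures we can sample in all $n+1$ coordinates at once, and then $n$-distality is enough. Ramsey's theorem is replaced by the following.

\begin{fact}\label{fac: boxes}
\begin{enumerate}
\item \textup{(Product Ramsey theorem, \cite[Section 5.1]{GRS})} For all $p_0, \ldots, p_n, s, q$ there is $R$ such that every $q$-coloring of $\prod_i \binom{[R]}{p_i}$ is constant on $\prod_i \binom{S_i}{p_i}$ for some $S_0, \ldots, S_n \subseteq [R]$ of size $s$.
\item \textup{(Erd\H{o}s \cite{Erdos})} Given $R$ and $\eta > 0$, for all large enough $m$ every subset of $\{0, \ldots, m\}^{n+1}$ of density at least $\eta$ contains a product of $n+1$ sets of size $R$.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop: n-distal}
Let $T$ be $n$-distal, $\varphi(x_0, \ldots, x_n) \in \Lcal$ and $\eps > 0$. There are $\varphi_w^-(\xb)$ and $\varphi_w^+(\xb)$, Boolean combinations of $\Lcal$-formulas in $(\xb, w)$ each omitting some $x_i$, such that $\varphi_w^- \subseteq \varphi \subseteq \varphi_w^+$ for all $w$ and the following holds. For all $\mu_0, \ldots, \mu_n$ fam over $\M$ there is $w$ in $\M$ with $(\mu_0 \otimes \ldots \otimes \mu_n)(\varphi_w^+ \setminus \varphi_w^-) < \eps$.
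\end{prop}
\begin{proof}
Let $u^i_t$ ($i \leq n$, $t \in \Q$) be copies of $x_i$, with $u^i_0 = x_i$. The hypothesis of Definition \ref{def: distal}(2) is a partial type in these variables, each formula of which omits some $x_i$. It implies $\varphi(\xb) \leftrightarrow \varphi(u^0_1, \ldots, u^n_1)$. By compactness so does a finite conjunction $\delta$ of its formulas, with lower indices in a finite set $S \supseteq \{0,1\}$. By Fact \ref{fac: boxes}(1) there is $R$ such that any $n+1$ sequences of length $R$, of the appropriate sorts, have subsequences that satisfy $\delta$ when indexed increasingly by $S$. Take $m$ from Fact \ref{fac: boxes}(2) for $R$ and $\eps/2$.

Let $w = (w^i_l : i \leq n, \, 1 \leq l \leq m)$. Let $\delta_w$ and $\varphi_w^-$ be the disjunctions of $\delta$ and of $\delta \wedge \varphi(u^0_1, \ldots, u^n_1)$, respectively, over all ways of replacing each $u^i_t$ with $t \in S \setminus \{0\}$ by one of $w^i_1, \ldots, w^i_m$. Put $\varphi_w^+ := \varphi_w^- \vee \neg \delta_w$. Then \eqref{eq: sandwich} holds as before.

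By Remark \ref{rem: products}, choose finitely supported $\mu'_i$ on $\M^{x_i}$ whose product $\mu'$ is an $\frac{\eps}{2}$-approximation of $\mu_0 \otimes \ldots \otimes \mu_n$ for $\neg \delta_w(\xb)$. Draw $a^i_l$ from $\mu'_i$, independently for $i \leq n$ and $0 \leq l \leq m$. Call $(l_0, \ldots, l_n)$ \emph{bad} if $(a^0_{l_0}, \ldots, a^n_{l_n})$ fails $\delta_w$, where $w$ lists the remaining terms. By the choice of $R$, no product of sets of size $R$ consists of bad tuples, so the bad tuples have density less than $\eps/2$. By symmetry $(0, \ldots, 0)$ is bad with probability less than $\eps/2$. Hence $\mu'(\neg \delta_w) < \eps/2$ for some $w$ in $\M$, and this $w$ is as required.
\end{proof}

\begin{cor}
Let $T$ be $n$-distal.
\begin{enumerate}
\item Corollary \ref{cor: regularity}, apart from its last sentence, holds whenever $\nu = \mu_1 \otimes \ldots \otimes \mu_n$ with all $\mu_i$ fam over $\M$.
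\item Every finite product $\mu_0 \otimes \ldots \otimes \mu_{l-1}$ of fam measures is $n$-determined.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take atoms as in Corollary \ref{cor: regularity}, using the formulas from which the sets $\varphi_w^{\pm}$ of Proposition \ref{prop: n-distal} are built.

For (2), call a definable set \emph{good} if for every $\eps > 0$ it lies between two members of $\Lcal^n(\cU)$ whose measures differ by less than $\eps$. Good sets form a Boolean algebra, and a definable set lying between good sets of arbitrarily close measures is good. It suffices to show that every definable set $X$ is good, which we do by induction on $l$. This is trivial for $l \leq n$. For $l > n$, merge $x_n, \ldots, x_{l-1}$ and the parameter variables of $X$ into a single tuple. Its measure, the product of $\mu_n, \ldots, \mu_{l-1}$ and a point mass, is fam. By Proposition \ref{prop: n-distal}, $X$ lies between sets of arbitrarily close measures that are Boolean combinations of formulas involving fewer than $l$ of the $x_i$. These formulas are good by induction, so $X$ is good.
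\end{proof}

\begin{problem}
Does Theorem \ref{thm: smooth} hold in all $n$-distal theories?
\end{problem}

\end{document}
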